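\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\ensuremath{\mathrm{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathrm{ZFC}}}
\newcommand{\GBC}{\ensuremath{\mathrm{GBC}}}
\newcommand{\GCH}{\ensuremath{\mathrm{GCH}}}
\newcommand{\PFA}{\ensuremath{\mathrm{PFA}}}
\newcommand{\PID}{\ensuremath{\mathrm{PID}}}
\newcommand{\DC}{\ensuremath{\mathrm{DC}}}
\newcommand{\HOD}{\ensuremath{\mathrm{HOD}}}
\newcommand{\gHOD}{\ensuremath{\mathrm{gHOD}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\gM}{\mathrm{gM}}
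\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{\,#1\,\}}

\begin{document}

\title{Deep inner mantles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{mantle} of a model of set theory is the intersection of its
grounds, and the \emph{inner mantles} are obtained by iterating this
operation. Fuchs, Hamkins and Reitz proved that every model of \ZFC\ is
a mantle, and conjectured that every model is the $\Ord^{\rm th}$ term
of a strictly descending sequence of inner mantles. We prove this. In
fact $\Ord$ may be replaced by any class well-order that has a last
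element or has no cofinal subset of set size, and the same sequence
serves for the iterated generic mantle, \HOD\ and generic \HOD. They
also conjectured that every ordinal length is possible. This is false,
if the proper forcing axiom is consistent: a strictly descending
$\omega$-sequence of inner mantles, or of iterated {\HOD}s, never
intersects to a model of $\ZFC+\PFA$. In particular, a published
affirmative answer for ordinal lengths needs correction.
\end{abstract}

\maketitle

Passing to the mantle discards whatever part of the universe can be
attributed to set forcing. What remains may have grounds of its own, and
so the operation can be repeated, transfinitely often if one takes
intersections at limits. Must a model found at the end of such a descent
be special in some way? In this article we show that the answer depends
on the length of the descent. After $\Ord$ many steps, or after any
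successor number of steps, even far beyond $\Ord$, one can arrive at any
model whatsoever. After $\omega$ many steps one cannot, because the
discarded models leave a combinatorial trace in their intersection. Both
results come from an analysis of this trace.

\section{The inner mantles}

We work in G\"odel--Bernays set theory \GBC, with the usual conventions
about forcing over the universe. Global choice can be forced without
adding sets, so our results about extensions apply to all models of
\ZFC. The following notions are from Fuchs, Hamkins and
Reitz~\cite{FHR}. A \emph{ground} is an inner model of \ZFC\ over which
the universe is a set-forcing extension, and the \emph{mantle} $\M$ is
the intersection of the grounds. The \emph{generic mantle} $\gM$ and the
\emph{generic} \HOD, written \gHOD, are the intersections of the mantles
and of the {\HOD}s, respectively, of all set-forcing extensions.
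Usuba~\cite{Usuba} has since proved that $\M=\gM$ and that this class
satisfies \ZFC.

Let $\Gamma$ be a nonempty class well-order. By a \emph{stage} we mean
either an element of $\Gamma$ or an additional top element $\infty$. The
least stage is $0$, the successor of $i\in\Gamma$ is $i+1$, and the
stages that are neither $0$ nor successors are \emph{limits}.

\begin{definition}
Let $\Phi$ be one of $\M$, $\gM$, \HOD\ and \gHOD. We say that
$\Phi^\Gamma$ \emph{exists} if there is a single class whose sections
$\Phi^i$, indexed by the stages, satisfy the following: $\Phi^0=V$; for
$i\in\Gamma$ the class $\Phi^i$ is an inner model of \ZFC\ and
$\Phi^{i+1}$ is $\Phi$ as computed in $\Phi^i$; and
$\Phi^\lambda=\bigcap_{i<\lambda}\Phi^i$ at limit stages $\lambda$. We
then put $\Phi^\Gamma=\Phi^\infty$. The sequence is \emph{strictly
descending} if $\Phi^{i+1}\neq\Phi^i$ for all $i\in\Gamma$.
\end{definition}

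The main theorem of~\cite{FHR} says that every model of \ZFC\ is the
$\M^1$ of a class forcing extension. That article goes on to make two
conjectures. The first is that every model of \ZFC\ is the $\M^{\Ord}$
of a model whose inner mantles descend strictly, and more generally that
this holds for each length $\alpha\leq\Ord$. The second is that for each
$\alpha\leq\Ord$, every model of \ZFC\ is simultaneously the
$\M^\alpha$, $\gM^\alpha$, $\HOD^\alpha$ and $\gHOD^\alpha$ of another
model.

The closest earlier work is that of Reitz and Williams~\cite{RW}. They
state that for each ordinal $\eta$, every model is the $\M^\eta$ and
$\HOD^\eta$ of a class forcing extension, with strictly descending
sequences, and their main open question is whether the same can be done
for $\Ord$ and for longer class well-orders. Their treatment of limit
stages contains an error, which we describe in section~\ref{S.germs},
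and we do not use their theorem. Williams~\cite{Williams} studies models
in which $\M^\omega$ is undefinable or violates choice. The iterated
\HOD\ has a longer history, going back to McAloon~\cite{McAloon74},
Jech~\cite{Jech75} and Zadro\.zny~\cite{Zadrozny}, to whom the
realization of an arbitrary model as $\HOD^{\Ord}$ is due.

\begin{maintheorem}\label{T.main}\
\begin{enumerate}
\item Let $\Gamma$ be a class well-order that has a last element, or in
which no set is cofinal. Then $V$ has a class forcing extension in which
$$V=\M^\Gamma=\gM^\Gamma=\HOD^\Gamma=\gHOD^\Gamma,$$
and the four sequences coincide and are strictly descending.
\item A model of $\ZFC+\PFA$ in which the ordinal $\lambda$ has
cofinality $\omega$ is never the $\lambda^{\rm th}$ term of a strictly
descending sequence of any of these four kinds.
\end{enumerate}
\end{maintheorem}

The two parts follow from theorem~\ref{T.control} and
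corollary~\ref{C.limit}, respectively. The first part proves both
conjectures for $\Ord$ and for all successor ordinals. It also covers
lengths such as $\Ord+1$ and $\Ord^2$, and indeed $\Delta+1$ for every
class well-order $\Delta$. The second part refutes both conjectures at
$\alpha=\omega$, provided that \PFA\ is consistent. We do not settle the
case of limit ordinals of uncountable cofinality.

We shall need two standard facts.

\begin{fact}[\cite{FHR}]\label{F.inclusions}
The generic \HOD\ is an inner model of \ZFC, and we have
$\gHOD\of\gM\of\M$ and $\gHOD\of\HOD$.
\end{fact}

\begin{fact}[{\cite[chapter 15]{Jech}}]\label{F.intermediate}
If $U\of N\of U[h]$ are inner models of \ZFC\ and $h$ is set-generic
over $U$, then $U$ is a ground of $N$. If $h$ is $U$-generic for a
complete Boolean algebra and $\dot z$ names a subset of a set $X\in U$,
then $U[\dot z_h]=U[h\cap\B]$, where $\B$ is the complete subalgebra
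generated by the Boolean values of the statements $\check t\in\dot z$
for $t\in X$.
\end{fact}

\section{Germs}\label{S.germs}

The natural way to produce a long sequence of inner mantles is to divide
the coordinates of a forcing into levels, and to let each level code the
levels after it, so that each passage to the mantle removes one level.
This is the plan of~\cite{RW}, and we follow it too. The difficulty is
that removing infinitely many levels one at a time does not remove
everything that they added.

\begin{observation}\label{O.germ}
Suppose that $\seq{g_n\mid n<\omega}$ is $V$-generic for the
full-support product $\prod_n\Add(\kappa_n,1)$, with each $\kappa_n$
regular. Then
$$E=\set{s\in(\textstyle\prod_n\kappa_n)^V\mid s(n)\in g_n
\text{ for all but finitely many }n}$$
belongs to every $V[\seq{g_n\mid n\geq m}]$, but not to $V$.
\end{observation}

\begin{proof}
Any tail of the sequence determines $E$. Given a condition $p$, choose
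$s\in V$ with each $s(n)$ outside the domain of $p(n)$. One extension of
$p$ puts every $s(n)$ into $g_n$, and another keeps every $s(n)$ out. So
$p$ does not force $E$ to equal any particular set in $V$.
\end{proof}

We think of $E$ as the \emph{germ} of the generic sequence. The proof
in~\cite{RW} asserts that the $i^{\rm th}$ inner mantle is the extension
$V[G_i]$ by the coordinates of level at least $i$, at limit stages as
well as at successors. For $\eta=\omega$ this requires
$\bigcap_mV[G_m]=V$. But choose a coordinate of each level $n$, and let
$g_n$ be a Cohen set added there. Their conditions have arbitrary set
support, and the forcing preceding a coordinate is small, so the domain
of the condition named at that coordinate has a bound in $V$. The
argument above therefore applies and gives a set in
$\bigcap_mV[G_m]\setminus V$. By the second part of the main theorem, no
other choice of forcing can repair this for all ground
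models.\footnote{In~\cite{RW}, Zadro\.zny's theorem is quoted as
realizing every model as $\HOD^\eta$ for every $\eta\leq\Ord$. We have
not checked the original formulation. For $\eta$ of cofinality $\omega$,
corollary~\ref{C.limit} shows that such a statement must exclude models
of \PFA.}

Germs also threaten the later stages of the descent. If each level codes
the next, then the germs may code one another, and they might survive
into the mantle of the intersection. Our remedy is to prepare two
generic filters at each coordinate. Only one of them is used for coding,
but we retain the germs of both. The germs then do not depend on what
was coded, and the next passage to the mantle removes them.

\section{Controlling the inner mantles}\label{S.control}

\begin{theorem}\label{T.control}
For every nonempty class well-order $\Gamma$ there is a class forcing
extension $V[G]$ having a class sequence $\seq{N_i\mid i\leq\infty}$ of
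inner models of \ZFC, all containing $V$, such that $N_0=V[G]$ and
\begin{enumerate}
\item $N_{i+1}=\M^{N_i}=\gM^{N_i}=\HOD^{N_i}=\gHOD^{N_i}\neq N_i$ for
every $i\in\Gamma$;
\item $N_\lambda=\bigcap_{i<\lambda}N_i$ for every limit stage
$\lambda$;
\item $N_\infty=V$, if\/ $\Gamma$ has a last element or no set is
cofinal in $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall find the models $N_i$ inside an extension $V[H]$ by a class
product. Coding in the \GCH\ pattern, in the manner of
McAloon~\cite{McAloon71} and~\cite{FHR}, will put $N_{i+1}$ inside the
generic \HOD\ of $N_i$. The product structure will give the reverse
inclusions, and the germs will make the sequence continuous. At the end
we check that $N_0$ is itself a class forcing extension. Note that
$\Gamma$ remains well-ordered throughout, since any set of its elements
in an extension is covered by such a set in $V$.

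As a preliminary step, add a closed unbounded class $C$ of singular
cardinals, by forcing with closed sets of singular cardinals under
end-extension. For each $\kappa$, the conditions with maximum above
$\kappa$ are dense and ${\leq}\kappa$-closed. So this forcing adds no
sets and preserves \GBC, and we may assume that $C$ is a class of $V$.
Fix an injection $i\mapsto\#i$ of $\Gamma$ into $\Ord$, and let $i^*$ be
the least element of $C$ above $\#i$. The only purpose of $C$ is the
following lemma.

\begin{sublemma}\label{L.club}
Suppose that $\lambda$ is a limit stage below which some set is cofinal,
and let $\mu$ be its cofinality. Then there is $j<\lambda$ such that
$i^*>\mu$ whenever $j\leq i<\lambda$.
\end{sublemma}

\begin{proof}
Let $\tau$ be least such that $\set{i<\lambda\mid\#i<\tau}$ is cofinal
below $\lambda$. Then $\tau$ is a limit ordinal, and for each
$\tau'<\tau$ there is $j(\tau')<\lambda$ such that $\#i\geq\tau'$
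whenever $j(\tau')\leq i<\lambda$. As $\tau'$ runs through a cofinal
subset of $\tau$, the stages $j(\tau')$ are cofinal below $\lambda$, so
$\mu\leq\cof(\tau)$. If $\tau$ is singular, then $j=j(\cof(\tau))$
works. If $\tau$ is regular, then $\tau\notin C$, and so
$C\cap\tau\of\tau'$ for some $\tau'<\tau$. In this case
$i^*>\tau\geq\mu$ whenever $j(\tau')\leq i<\lambda$.
\end{proof}

Next comes the bookkeeping. A \emph{task} is a triple
$(i,\theta,f)\in V$, where $i\in\Gamma$, $\theta$ is an ordinal and $f$
is a function whose domain is a nonzero ordinal. Enumerate the tasks in
order type $\Ord$, repeating each unboundedly often. By recursion,
assign to each occurrence of $(i,\theta,f)$ an interval of ordinals
$[\xi,\xi+\dom f)$, called a \emph{block} for that task, which lies
above all earlier blocks and has $\xi\geq\max(\theta,i^*)$. The ordinals
$\alpha$ in this block have \emph{level} $\ell(\alpha)=i$. Let $R$ be
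the union of the blocks.

We use the coding cardinals and posets of~\cite{FHR}, namely
$$\delta_\alpha=\beth_{\omega\cdot(\alpha+1)}^+,\qquad
\Q^0_\alpha=\Add(\delta_\alpha^+,1),\qquad
\Q^1_\alpha=\Add\bigl(\delta_\alpha,(2^{<\delta_\alpha})^{++}\bigr),$$
all computed in $V$. Both posets are ${<}\delta_\alpha$-closed. The
first forces the \GCH\ at $\delta_\alpha$, and the second, being
$(2^{<\delta_\alpha})^+$-c.c., forces its failure there. Let
$$\P=\prod_{\alpha\in R}(\Q^0_\alpha\times\Q^1_\alpha)$$
with set support, so that a condition is a function whose domain is a
subset of $R$. Let $H\of\P$ be $V$-generic, and let
$H^e_\alpha\of\Q^e_\alpha$ be the induced filters. We write $\P\res S$
and $H\res S$ for the restrictions to the coordinates in $S$.

The factor $\P\res\theta$ has size at most $\beth_{\omega\cdot\theta+k}$
for some finite $k$, and the remaining factor is
${<}\delta_\theta$-closed. As in~\cite{FHR}, it follows that $V[H]$
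satisfies \GBC, and by Easton's lemma every sequence of ordinals in
$V[H]$ of length less than $\delta_\theta$ lies in $V[H\res\theta]$. In
particular, the strong limit cardinals and the cardinals $\delta_\alpha$
are preserved. Thus $\seq{\delta_\alpha\mid\alpha\in\Ord}$ has the same
definition in all models of \ZFC\ between $V$ and $V[H]$.

\begin{sublemma}\label{L.dist}
Suppose that $S\of R\setminus\theta$ is a set in $V$, and that
$y\in V[H\res(R\setminus S)]$ is a subset of $V$. Then $H\res S$ is
$V[y]$-generic for $\P\res S$, and it adds to $V[y]$ no sequence of
elements of $V[y]$ of length less than $\delta_\theta$.
\end{sublemma}

\begin{proof}
The filter $H\res S$ is generic even over $U=V[H\res(R\setminus S)]$.
Since $V[y]\models\ZFC$, it suffices to consider a sequence $x$ of
ordinals of length less than $\delta_\theta$, with a name
$\sigma\in V[y]$. We have $x\in V[H\res\theta]\of U$, so some
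$p\in H\res S$ forces $\sigma=\check x$ over $U$. Then $x$ is the set of
pairs of ordinals that $p$ forces into $\sigma$. The forcing relation
for atomic formulas is absolute, and so $x\in V[y]$.
\end{proof}

We now describe the information from which the models will be built. It
consists of \emph{items}, which are sets in $V$ of two kinds.
\begin{itemize}
\item A \emph{local item} is a triple $(\alpha,e,q)$ with $\alpha\in R$,
$e<2$ and $q\in\Q^e_\alpha$. Its only coordinate is $\alpha$, and its
level is $\ell(\alpha)$.
\item A \emph{germ item} is a condition $p\in\P$ for which
$\ell[\dom p]$ is nonempty and has no largest element. Its coordinates
are the elements of $\dom p$, and its level is the limit stage
$\sup\ell[\dom p]\leq\infty$.
\end{itemize}
For a class $A$ of items, let $A(\theta)$ be the set of those members of
$A$ all of whose coordinates are below $\theta$.

We shall define a bit $b(\alpha)<2$ for each $\alpha\in R$. A local item
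$(\alpha,e,q)$ is \emph{true} if $e=b(\alpha)$ and $q\in H^e_\alpha$. A
germ item $p$ of level $\lambda$ is \emph{true} if
$$p\res\set{\alpha\mid\ell(\alpha)\geq j}\in H
\quad\text{for some }j<\lambda.$$
The bits play no role in this second definition. Let $Z_i$ be the class
of true items of level at least $i$. If $[\xi,\xi+\dom f)$ is a block
for the task $(i,\theta,f)$, then for $\gamma<\dom f$ we put
$$b(\xi+\gamma)=1\quad\text{if and only if}\quad
f(\gamma)\in Z_{i+1}(\theta)\cup\{1\}.$$
This is a legitimate recursion on the coordinates, because
$\theta\leq\xi$ and $Z_{i+1}(\theta)$ is determined by $H\res\theta$ and
$b\res\theta$. Note that $b(\alpha)$ can be read off from
$Z_{\ell(\alpha)+1}(\alpha)$.

For a class $A$ of items, let $V[A]=\bigcup_\theta V[A(\theta)]$. By
global choice in $V$, this has the form $L[B]$ for a class $B$ of
ordinals, and so it is an inner model of \ZFC. We define
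$$N_i=V[Z_i].$$
These models decrease as $i$ increases. Statement (3) is immediate,
since under its hypothesis there are no items of level $\infty$.

We record how the classes $Z_i$ depend on $H$. Germ items have the
following \emph{splitting property}: if a germ item $p$ of level
$\lambda$ is divided into two pieces by partitioning its domain, then
$p$ is true if and only if each piece whose levels are cofinal below
$\lambda$ is true. Let $Y_i$ be $Z_i$ with the germ items of level
exactly $i$ removed. Thus $Y_{i+1}=Z_{i+1}$ and $Y_\infty=\varnothing$.

\begin{sublemma}\label{L.compute}
Let $j\leq k$ be stages and let $\theta\leq\theta'$ be ordinals.
\begin{enumerate}
\item[(a)] $Y_j(\theta)\in V[Y_k(\theta)][H\res S]$, where
$S=\set{\alpha\in R\cap\theta\mid j\leq\ell(\alpha)<k}$. In particular,
$Y_j(\theta)\in V[H\res\set{\alpha\in R\cap\theta\mid\ell(\alpha)\geq j}]$.
\item[(b)] $Z_j(\theta')\in V[Z_j(\theta)][H\res[\theta,\theta')]$.
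\item[(c)] Every bounded subset of $\delta_\theta$ in $N_j$ lies in
$V[Z_j(\theta)]$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For (a), the germ items of $Y_j(\theta)\setminus Y_k(\theta)$ have a
level $\lambda$ with $j<\lambda\leq k$, and the truth of such items is
determined by $H\res S$. The missing local items have their coordinate
in $S$, and we recover them by recursion on $\alpha\in S$. Given
$Y_j(\alpha)$, we know its part $Z_{\ell(\alpha)+1}(\alpha)$, hence
$b(\alpha)$, and hence the true local items at $\alpha$. For the last
assertion of (a), take $k=\infty$.

For (b), split each germ item of level at least $j$ at $\theta$. Its
truth is determined by $Z_j(\theta)$ and $H\res[\theta,\theta')$. The
local items are then recovered by the same recursion as before.
Statement (c) follows from (b) and lemma~\ref{L.dist}, since
$Z_j(\theta)\in V[H\res\theta]$.
\end{proof}

The next three lemmas deal with a successor step. Fix $i\in\Gamma$.

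\begin{sublemma}\label{L.code}
$N_{i+1}\of\gHOD^{N_i}$.
\end{sublemma}

\begin{proof}
Suppose that $\ell(\alpha)=i$. We claim that the \GCH\ holds at
$\delta_\alpha$ in $N_i$ if and only if $b(\alpha)=0$. This is true in
$U=V[H_\alpha^{b(\alpha)}]$. Deleting one coordinate from a germ item
changes neither its level nor its truth, and so
$$U\of V[Z_i(\alpha+1)]\of U[H\res\alpha].$$
The last model extends $U$ by forcing of size less than $\delta_\alpha$.
So the two outer models, and therefore all three, have the same
cardinals from $\delta_\alpha$ upward and the same value of
$2^{\delta_\alpha}$. This value is less than $\delta_{\alpha+1}$, and by
lemma~\ref{L.compute}(c) the middle model has the same bounded subsets
of $\delta_{\alpha+1}$ as $N_i$. This proves the claim.

Thus for each task $(i,\theta,f)$, the set
$$x_f=\set{\gamma\in\dom f\mid f(\gamma)\in Z_{i+1}(\theta)\cup\{1\}}$$
appears in $N_i$ as the \GCH\ pattern on arbitrarily high intervals of
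the sequence of $\delta_\alpha$'s. Set forcing does not change the
cardinals, the strong limit cardinals or the \GCH\ pattern above its own
size. So $x_f$ is ordinal definable in each set-forcing extension of
$N_i$, and $x_f\in\gHOD^{N_i}$. Letting $f$ range over characteristic
functions, we see that $\gHOD^{N_i}$ contains every set of ordinals in
$V$, and hence all of $V$. Letting $f$ enumerate the items with
coordinates below $\theta$, we see that it also contains
$f[x_f]=Z_{i+1}(\theta)$.
\end{proof}

Let $T=\set{\alpha\in R\mid\ell(\alpha)\leq i}$. By
lemma~\ref{L.compute}(a) we have
\begin{equation}\label{E.indep}
N_{i+1}\of V[H\res(R\setminus T)].\tag{$*$}
\end{equation}
In particular $N_{i+1}\neq N_i$, since $H_\alpha^{b(\alpha)}\in N_i$ for
$\alpha$ of level $i$. All coordinates of an item of level exactly $i$
lie in $T$. Moreover, the true items of level $i$ with coordinates in an
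interval $[\theta,\theta')$ can be computed from $Z_{i+1}(\theta')$ and
$H\res(T\cap[\theta,\theta'))$.

\begin{sublemma}\label{L.mantle}
$\M^{N_i}\of N_{i+1}$.
\end{sublemma}

\begin{proof}
For an ordinal $\theta$, let $A_\theta$ consist of $Z_{i+1}$ together
with the true items of level $i$ having no coordinate below $\theta$,
and let $U_\theta=V[A_\theta]$. By the preceding remarks,
$U_\theta\of V[H\res(R\setminus(T\cap\theta))]$, so
$H\res(T\cap\theta)$ is set-generic over $U_\theta$. By the splitting
property,
$$U_\theta\of N_i\of U_\theta[H\res(T\cap\theta)].$$
So $U_\theta$ is a ground of $N_i$, by fact~\ref{F.intermediate}.

Now let $x\in\M^{N_i}$, and choose $\theta$ so that the transitive
closure of $\{x\}$ has size less than $\delta_\theta$ in $V[H]$. Then
$x$ is coded in $U_\theta$ by a bounded subset of $\delta_\theta$. This
code lies in $V[Z_{i+1}(\theta')][H\res(T\cap[\theta,\theta'))]$ for
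some $\theta'$. By \eqref{E.indep} and lemma~\ref{L.dist}, it lies in
$V[Z_{i+1}(\theta')]$, and so $x\in N_{i+1}$.
\end{proof}

\begin{sublemma}\label{L.hod}
$\HOD^{N_i}\of N_{i+1}$.
\end{sublemma}

\begin{proof}
It suffices to consider a set $x$ of ordinals that is definable from
ordinals in some $V_\gamma^{N_i}$. Choose $\theta$ with
$V_\gamma^{N_i}\of V[Z_i(\theta)]$. Put $U=V[Z_{i+1}(\theta)]$ and
$\Q=\P\res(T\cap\theta)$. The sequence of bits $b(\alpha)$, for
$\alpha<\theta$ of level $i$, belongs to $U$. For a $U$-generic filter
$h\of\Q$, let $w(h)$ be the set of items of level $i$, with coordinates
below $\theta$, that are true according to $h$ and these bits. By
\eqref{E.indep} one such filter is $h=H\res(T\cap\theta)$, and for it we
have $U[w(h)]=V[Z_i(\theta)]$.

Consider the automorphisms $\pi\in V$ of $\Q$ that act on each Cohen
factor by flipping the values at some set of positions. Such a $\pi$
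preserves domains and commutes with restriction to sets of coordinates.
It therefore induces a level-preserving permutation of items, lying in
$V$, which carries $w(h)$ to $w(\pi[h])$. Hence
$U[w(\pi[h])]=U[w(h)]$ for every $h$. Consequently, a statement about
ordinals in the $V_\gamma$ of this model is forced over $U$ by $p$ if
and only if it is forced by $\pi(p)$. For any $p,q\in\Q$ there is such a
$\pi$ with $\pi(p)$ compatible with $q$, and so the trivial condition
decides all these statements. Thus $x\in U\of N_{i+1}$.
\end{proof}

Lemmas~\ref{L.code}, \ref{L.mantle} and~\ref{L.hod}, together with
fact~\ref{F.inclusions}, give statement (1). We turn to statement (2),
which says that the germs account for everything that survives a limit.
The use of distributivity at this point goes back to
Jech~\cite{Jech75}.

\begin{sublemma}\label{L.limit}
If $\lambda$ is a limit stage, then $\bigcap_{j<\lambda}N_j\of N_\lambda$.
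\end{sublemma}

\begin{proof}
A counterexample of least rank would be a subset of some
$V_\gamma^{N_\lambda}$, and this set can be well-ordered in $N_\lambda$.
So it suffices to consider a set of ordinals $x\in\bigcap_{j<\lambda}N_j$.
Choose $\theta$ with $x$ bounded in $\delta_\theta$, and put
$$U=V[Y_\lambda(\theta)]\qquad\text{and}\qquad
S_j=\set{\alpha\in R\cap\theta\mid j\leq\ell(\alpha)<\lambda}.$$
By lemma~\ref{L.compute}(c) and (a), for every $j<\lambda$ we have
$$x\in V[Z_{j+1}(\theta)]\of V[Y_j(\theta)]\of U[H\res S_j].$$
If some $S_j$ is empty, then $x\in U\of N_\lambda$.

Otherwise some set is cofinal below $\lambda$. Let $\mu$ be the
cofinality of $\lambda$ in $V$, and fix in $V$ an increasing cofinal
sequence $\seq{j_\nu\mid\nu<\mu}$. By lemma~\ref{L.club} and the
placement of the blocks, we may assume that $S=S_{j_0}$ is disjoint from
$\mu$. Also $Y_\lambda(\theta)\in V[H\res(R\setminus S)]$, by
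lemma~\ref{L.compute}(a). Since $\mu<\delta_\mu$, lemma~\ref{L.dist}
shows that $H\res S$ is $U$-generic and adds no $\mu$-sequences of
elements of $U$.

In $U[H\res S]$, choose for each $\nu<\mu$ a $\P\res S_{j_\nu}$-name
$\sigma_\nu\in U$ whose value is $x$. The sequence
$\seq{\sigma_\nu\mid\nu<\mu}$ belongs to $U$. So a single condition
$p\in H\res S$ forces over $U$ that $\sigma_\nu=\sigma_0$ for all $\nu$.
Let
$$K=\set{q\in\P\res S\mid q\res S_{j_\nu}\in H\text{ for some }\nu<\mu}.$$
A condition $q\in\P\res S$ is in $K$ just in case its levels are bounded
below $\lambda$ or it is a true germ item of level $\lambda$. Hence
$K\in N_\lambda$. We claim that
$$x=\set{\xi\mid\text{some }q\in K\text{ with }q\leq p
\text{ forces }\check\xi\in\sigma_0}.$$
If $\xi\in x$, then there is such a $q$ in $H\res S$. Conversely, let
$q$ be as described, with $q\res S_{j_\nu}\in H$. Since $q\leq p$, it
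forces $\check\xi\in\sigma_\nu$. As $\sigma_\nu$ is a name for the
factor $\P\res S_{j_\nu}$, this is already forced by $q\res S_{j_\nu}$,
and so $\xi\in x$. This proves the claim, and therefore $x\in N_\lambda$.
\end{proof}

It remains to exhibit $N_0$ as a class forcing extension. Let
$\B_\theta$ be the complete subalgebra of $\RO(\P\res\theta)$ generated
by the Boolean values of the statements ``$t$ is true,'' for items $t$
with coordinates below $\theta$. These algebras form an increasing
chain. Let $\B$ be their union, and let $G\of\B$ be the filter induced
by $H$. By fact~\ref{F.intermediate} we have
$V[G\cap\B_\theta]=V[Z_0(\theta)]$, and so $V[G]=N_0$.

To see that $G$ is generic, let $D$ be a dense class of nonzero elements
of $\B$, and let $p\in\P\res\theta$. Let $a$ be the least element of
$\B_\theta$ above $p$, and take $d\in D$ below $a$, say
$d\in\B_{\theta'}$ with $\theta'\geq\theta$. The computation in
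lemma~\ref{L.compute}(b) is the same for every generic filter, so
$\B_{\theta'}$ lies in the complete subalgebra generated by $\B_\theta$
and $\P\res[\theta,\theta')$. Hence $a'\wedge q\leq d$ for some nonzero
$a'\in\B_\theta$ and some $q\in\P\res[\theta,\theta')$. Then $a'\leq a$,
so $a'$ is compatible with $p$, and therefore so is $d$. Thus $D$ is
predense in $\P$, and $G$ meets it.

Finally, equip $V[G]$ with the classes definable in it from $G$ and the
classes of $V$. These predicates are amenable to $N_0$, and so
reflection in $V[H]$ shows that the result satisfies \GBC. The class
$Z_0$ is definable from $G$, and the sequence
$\seq{N_i\mid i\leq\infty}$ is definable from $Z_0$.
\end{proof}

When $\infty$ is a limit stage of set cofinality, the construction ends
at the model $V[Z_\infty]$ generated by the last germs. Applying the
theorem to $\Gamma+1$ instead, we obtain a strictly descending sequence
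in which $V$ is the mantle of $\M^\Gamma$. We show next that this extra
step cannot always be avoided.

\section{Limits of countable cofinality}\label{S.limits}

In this section the models are arbitrary; they need not arise by
forcing. Following Larson and Zapletal~\cite{LZ}, we call a class
sequence $N_0\supseteq N_1\supseteq\cdots$ of inner models of \ZFC\
\emph{coherent} if $\seq{V_\theta\cap N_n\mid n\geq m}\in N_m$ for all
$\theta$ and $m$. In this case the intersection $W=\bigcap_nN_n$ has
each $V_\theta\cap W$ as an element, and so it is an inner model of \ZF\
(see~\cite{FHR}). Such intersections have recently been used to
construct models by Rinot, You and Yuan~\cite{RYY} and by
Zapletal~\cite{Zapletal}. For the sequences that concern us, coherence
is automatic.

\begin{lemma}\label{L.coherent}
Let $\Phi$ be one of $\M$, $\gM$, \HOD\ and \gHOD, and suppose that
$\Phi^\lambda$ exists, where $\lambda$ is an ordinal. Then
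$\seq{V_\theta\cap\Phi^\beta\mid\alpha\leq\beta<\lambda}\in\Phi^\alpha$
for all $\theta$ and all $\alpha<\lambda$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be the formula defining $\Phi$. Apply the reflection
theorem, with the whole sequence as a class parameter, to the formula
``$\varphi(x)$ holds in $\Phi^\beta$'' in the variables $x$ and $\beta$.
We obtain arbitrarily large $\theta>\lambda$ such that
$$V_\theta\cap\Phi^{\beta+1}=\set{x\in V_\theta\cap\Phi^\beta\mid
\seq{V_\theta\cap\Phi^\beta,{\in}}\models\varphi(x)}$$
for all $\beta<\lambda$. For such $\theta$, the sequence in question is
generated from the set $V_\theta\cap\Phi^\alpha$ by an absolute
recursion, which can be carried out in $\Phi^\alpha$. The statement for
smaller $\theta$ follows.
\end{proof}

Fix now a coherent sequence $\seq{N_n\mid n<\omega}$ with intersection
$W$.

\begin{definition}
A sequence $\seq{x_n\mid n<\omega}$ is \emph{adapted} if
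$\seq{x_n\mid n\geq m}\in N_m$ for every $m$.
\end{definition}

An adapted sequence whose terms are all in $W$ is itself in $W$, since
each $N_m$ has a tail of it as well as the finitely many remaining
terms. We shall use this repeatedly.

To speak of germs we need a supply of adapted sequences. It is not
obvious that there are any of interest, since choices made in $N_0$ need
not be visible to $N_1$. We obtain them from the following theorem of
Shelah.

\begin{fact}[\cite{Shelah}; see also \cite{CFMRS}]\label{F.shelah}
If $\kappa$ is a singular strong limit cardinal of uncountable
cofinality, then there is $x\of\kappa$ such that every subset of
$\kappa$ is definable from $x$ and ordinals.
\end{fact}

\begin{lemma}\label{L.adapted}
For every ordinal $\rho$ there is an adapted sequence
$\seq{\lhd_n\mid n<\omega}$ such that $\lhd_n$ well-orders
$V_\rho\cap N_n$.
\end{lemma}

\begin{proof}
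Let $\nu=\omega_1^{N_0}$, which is regular and uncountable in every
$N_n$. Fix an ordinal $\sigma>\nu$ exceeding every
$|V_\rho\cap N_n|^{N_n}$, and let $\kappa_n$ be the $\nu^{\rm th}$
strong limit cardinal of $N_n$ above $\sigma$. A strong limit cardinal
of $N_n$ remains one in $N_{n+1}$, so $\kappa_{n+1}\leq\kappa_n$. Thus
$\kappa_n$ has a constant value $\kappa$ from some $m_0$ on. For
$n\geq m_0$, the cardinal $\kappa$ is a singular strong limit of
cofinality $\nu$ in $N_n$.

Put $X_n=(V_\rho\cup P(\kappa))\cap N_n$. Every element of $X_n$ is
coded in $N_n$ by a subset of $\kappa$. Given an ordinal $\theta$, call
$x\in P(\kappa)\cap N_n$ \emph{$n$-good} if each element of $X_n$ is
definable from $x$ and ordinals in $V_\gamma\cap N_n$ for some
$\gamma<\theta$. By fact~\ref{F.shelah} and replacement, we may fix
$\theta>\max(\rho,\kappa+1)$ so large that there is an $n$-good set for
every $n\geq m_0$. An $n$-good set $x$ determines a well-order $<_{n,x}$
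of $X_n$, by comparison of least definitions. Both goodness and this
order are computed absolutely from $V_\theta\cap N_n$.

Choose any $m_0$-good set $x_{m_0}$. Given $x_n$, note that the
$(n+1)$-good sets belong to $X_n$, and let $x_{n+1}$ be the
$<_{n,x_n}$-least of them. From step $m$ onward this recursion uses only
$x_m$ and $\seq{V_\theta\cap N_n\mid n\geq m}$, and so it can be carried
out in $N_m$. For $n\geq m_0$, let $\lhd_n$ be the restriction of
$<_{n,x_n}$ to $V_\rho\cap N_n$. For $n<m_0$, let $\lhd_n$ be any
well-order of $V_\rho\cap N_n$ in $N_n$.
\end{proof}

The intersection $W$ need not satisfy the axiom of
choice~\cite{McAloon74}, but the lemma limits the failure. For sequences
given by a descending chain of complete subalgebras of a set forcing,
the following can be found in~\cite{Zapletal}.

\begin{corollary}\label{C.dc}
The intersection of any coherent sequence satisfies $\ZF+\DC$. In
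particular, $\M^\omega$ satisfies $\ZF+\DC$ whenever it exists.
\end{corollary}

\begin{proof}
Consider a relation in $W$ on a nonempty set $X\of V_\rho$ under which
every point has a successor. Choose $x_0\in X$, and let $x_{n+1}$ be the
$\lhd_n$-least successor of $x_n$. This sequence is adapted, and so it
is in $W$. The second assertion follows by lemma~\ref{L.coherent}.
\end{proof}

Write $\of^*$ and $=^*$ for inclusion and equality modulo finite sets.
An ideal $\mathcal J$ of countable subsets of a set $I$, containing the
finite sets, is a \emph{P-ideal} if every countable subfamily has a
$\of^*$-upper bound in $\mathcal J$. The \emph{P-ideal dichotomy} \PID\
asserts that for every such ideal, either $I$ has an uncountable subset
all of whose countable subsets are in $\mathcal J$, or $I$ is a
countable union of sets having no infinite subset in $\mathcal J$. The
inequality $\mathfrak b>\omega_1$ says that any $\omega_1$ many
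functions from $\omega$ to $\omega$ are eventually dominated by a single
function. Both principles follow from \PFA\ (see~\cite{Todorcevic}).

\begin{theorem}\label{T.pid}
Suppose that $\seq{N_n\mid n<\omega}$ is coherent and that its
intersection $W$ satisfies $\ZFC+\PID+\mathfrak b>\omega_1$. Then
$N_n=W$ for some $n$.
\end{theorem}

\begin{proof}
We shall take an adapted sequence of sets outside $W$, observe that its
germ is in $W$, and use the dichotomy to find a sequence in $W$ with the
same germ. The first differences between the two sequences will then
give a contradiction. The application of the dichotomy follows
Todor\v cevi\'c's treatment of gaps and coherent
families~\cite{Todorcevic}. Throughout, the orders $\lhd_n$ are those of
lemma~\ref{L.adapted} for a sufficiently large $\rho$.

We claim first that $\omega_1^W=\omega_1^{N_m}$ for some $m$. If not,
let $f_n$ be the $\lhd_n$-least surjection from $\omega$ onto
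$\omega_1^W$ in $N_n$. This sequence is adapted. For $\alpha<\omega_1^W$,
let $s_\alpha(n)$ be the least $k$ with $f_n(k)=\alpha$. Each $s_\alpha$
is adapted, and so is in $W$. The relation
$$\set{(\alpha,s)\in\omega_1^W\times(\omega^\omega)^W\mid
s(n)=s_\alpha(n)\text{ for all but finitely many }n}$$
can be computed from any tail of $\seq{f_n\mid n<\omega}$, and so it too
is in $W$. By choice and $\mathfrak b>\omega_1$ in $W$, there is
$g\in W$ such that for every $\alpha$ we have $s_\alpha(n)<g(n)$ for
almost all $n$. Now $\seq{f_n[g(n)]\mid n<\omega}$ is an adapted
sequence of finite sets of ordinals, and hence is in $W$. But its union
is $\omega_1^W$, a contradiction. Fix $m$ as in the claim.

Suppose now that $N_n\neq W$ for all $n$. Then each $N_n$ has a set of
ordinals outside $W$, and we may fix $\kappa$ such that each $N_n$ has a
subset of $\kappa$ outside $W$. Let $c_n$ be the $\lhd_n$-least one.
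This sequence is adapted, since $P(\kappa)\cap W\in W$. Put
$c=\set{(n,\xi)\mid\xi\in c_n}$. We refer to $\{n\}\times\kappa$ as
column $n$.

Let $I$ be the set, as computed in $W$, of all $a\of\omega\times\kappa$
that meet each column in a finite set. In $W$, any countably many sets
$a_r\in I$ have a $\of^*$-upper bound in $I$, namely
$\bigcup_r(a_r\setminus(r\times\kappa))$. For $a\in I$, the columns of
$c\cap a$ form an adapted sequence of finite sets, so $c\cap a\in W$.
The relation
$$\set{(a,e)\in I\times I\mid e\of a\text{ and }e=^*c\cap a}$$
can be computed from any tail of $\seq{c_n\mid n<\omega}$, and so it
belongs to $W$. By choice in $W$, there is a family
$\seq{e_a\mid a\in I}\in W$ with $e_a\of a$ and $e_a=^*c\cap a$.

Working in $W$, let $d(a,b)$ be the least $k$ such that $e_a$ and $e_b$
agree on $a\cap b$ in all columns from $k$ on. Let $\mathcal J$ consist
of the countable $B\of I$ having a \emph{witness}, that is, a set
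$a\in I$ such that $\set{b\in B\mid d(a,b)\leq k}$ is finite for every
$k$. If $a\of^*a'$, then there is $k_0$ such that
$d(a,b)\leq\max(k_0,d(a',b))$ for all $b$; any $k_0\geq d(a,a')$ with
$a\setminus a'\of k_0\times\kappa$ will do. So if $a$ is a witness for
$B$, then so is $a'$. It follows that any countably many sets
$B_r\in\mathcal J$ have a common witness $a$. This $a$ is also a witness
for their finite unions, and for
$$\bigcup_r\set{b\in B_r\mid d(a,b)>r},$$
which almost contains every $B_r$. Thus $\mathcal J$ is a P-ideal.

The first alternative of the dichotomy is impossible. For suppose that
$\seq{b_\zeta\mid\zeta<\omega_1^W}\in W$ is an injective sequence in
$I$ whose proper initial segments all have range in $\mathcal J$. The
model $N_m$ contains the part of $c$ from column $m$ on, and
$\omega_1^{N_m}=\omega_1^W$. By the pigeonhole principle in $N_m$, there
are $k\geq m$ and $\eta<\omega_1^W$ such that for infinitely many
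$\zeta<\eta$, the sets $e_{b_\zeta}$ and $c\cap b_\zeta$ agree from
column $k$ on. Let $a$ be a witness for $\set{b_\zeta\mid\zeta<\eta}$,
and choose $k'\geq k$ such that $e_a$ and $c\cap a$ agree from column
$k'$ on. Then $d(a,b_\zeta)\leq k'$ for infinitely many $\zeta<\eta$,
contrary to the choice of $a$.

So in $W$ we may write $I=\bigcup_rX_r$, where no $X_r$ has an infinite
subset in $\mathcal J$. Since countable subsets of $I$ are
$\of^*$-bounded, one of these pieces $X$ is $\of^*$-cofinal in $I$. Let
$$y=\bigcup_{b\in X}e_b\in W.$$
Consider any $a\in I$. The numbers $d(a,b)$ for $b\in X$ are bounded,
say by $k$, since otherwise $a$ would be a witness for an infinite
subset of $X$. So from column $k$ on we have $e_b\cap a=e_a\cap b$ for
every $b\in X$. This gives $y\cap a\of^*e_a$, and taking $b\in X$ with
$a\of^*b$, it also gives $e_a\of^*y$. We have shown that
$$y\cap a=^*c\cap a\qquad\text{for every }a\in I.$$

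Each set $y_n=\set{\xi\mid(n,\xi)\in y}$ is in $W$, while $c_n$ is not.
Let $\xi_n$ be the least ordinal on which they differ. The sequence
$\seq{\xi_n\mid n<\omega}$ is adapted, and so it is in $W$. Hence
$a=\set{(n,\xi_n)\mid n<\omega}$ belongs to $I$. But $y$ and $c$ differ
at every point of $a$, a contradiction.
\end{proof}

\begin{corollary}\label{C.limit}
Let $\Phi$ be one of $\M$, $\gM$, \HOD\ and \gHOD, and let $\lambda$ be
an ordinal. Suppose that $\Phi^\lambda$ exists and satisfies
$\ZFC+\PID+\mathfrak b>\omega_1+\cof(\lambda)=\omega$. Then
$\Phi^\alpha=\Phi^\lambda$ for some $\alpha<\lambda$. In particular, the
sequence is not strictly descending, and $\Phi^\lambda$ satisfies
$V=\Phi$.
\end{corollary}

\begin{proof}
Choose in $\Phi^\lambda$ an increasing sequence
$\seq{\alpha_n\mid n<\omega}$ cofinal in $\lambda$. By
lemma~\ref{L.coherent}, the models $\Phi^{\alpha_n}$ form a coherent
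sequence. Their intersection is $\Phi^\lambda$, so theorem~\ref{T.pid}
applies. If $\Phi^\alpha=\Phi^\lambda$ with $\alpha<\lambda$, then also
$\Phi^{\alpha+1}=\Phi^\lambda$.
\end{proof}

This completes the proof of the main theorem.

\begin{corollary}
If $\ZFC+\PFA$ is consistent, then there is a model of \ZFC\ that is not
the $\M^\omega$ of any model. Hence both conjectures of~\cite{FHR} fail
for $\alpha=\omega$.
\end{corollary}

\begin{proof}
Force with $\Add(\omega_2,1)$ over a model of \PFA. This preserves
\PFA~\cite{KY}, and the extension is not its own mantle. Now apply
corollary~\ref{C.limit}.
\end{proof}

\section{The outer core}

If the inner mantles become constant, their final value is called
in~\cite{FHR} the \emph{outer core}. It satisfies the ground axiom
$V=\M$. Our results say a good deal about the depth at which it can lie.

\begin{corollary}\
\begin{enumerate}
\item Let $\Gamma$ be as in part (1) of the main theorem. If $V$
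satisfies the ground axiom, then $V$ is the outer core of a class
forcing extension, and is first reached after exactly $\Gamma$ steps.
\item For every class well-order $\Delta$, there is a class forcing
extension in which $\M^\Delta$ exists, satisfies \ZFC\ and is not yet
the outer core.
\item An outer core satisfying \PFA\ is never first reached at an
ordinal that it considers to have cofinality $\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statements (1) and (2) follow from theorem~\ref{T.control}, applied to
$\Gamma$ and to $\Delta+1$. Statement (3) follows from
corollary~\ref{C.limit}.
\end{proof}

Among the lengths $\alpha\leq\Ord$, this leaves the limit ordinals of
uncountable cofinality. Our construction does not dispose of the last
germs at such a length. On the other hand, the argument of
section~\ref{S.limits} depends on the fact that a sequence differs from
each of its tails by only finitely many terms.

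\begin{question}
Is every model of \ZFC\ the $\omega_1^{\rm th}$ term of a strictly
descending sequence of inner mantles?
\end{question}

We also do not know whether large cardinals are needed for the failure
at $\omega$. It seems possible that square and diamond principles allow
suitable germs to be constructed in the ground model in advance, but we
have not proved this.

\begin{question}
Is $L$ the intersection of a strictly descending $\omega$-sequence of
inner mantles in some class forcing extension?
\end{question}

\end{document}
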